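\documentclass[11pt,oneside]{amsart}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fC}{\mathfrak C}
\newcommand{\fD}{\mathfrak D}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fK}{\mathfrak K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fT}{\mathfrak T}
\newcommand{\mfd}{\mathfrak d}
\newcommand{\mft}{\mathfrak t}
\newcommand{\mfv}{\mathfrak v}
\newcommand{\cK}{\mathcal K}
\newcommand{\kerbd}{\mathrm{Ker}_{\partial}}

\begin{document}

\title{Closed invariant subspaces for Garside categories via heads of filters}
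\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Xin Li's classification of the closed invariant subspaces of the groupoid of a Garside category. The correspondence is the direct image under one continuous map, which sends a filter to its head. The proof uses neither normal forms nor countability. As an application, we obtain a uniform proof of the description of the ideals in the C*-algebras of irreducible Artin-Tits monoids.
\end{abstract}

\maketitle

\section{Introduction}

Graph algebras, higher rank graph algebras and semigroup C*-algebras all come from letting a left cancellative small category $\fC$ act on $\ell^2\fC$ by left multiplication \cite{Sp20}. If $\fC$ is finitely aligned, the resulting algebra $C^*_\lambda(\fC)$ is the reduced C*-algebra of a groupoid $I_l \ltimes \Omega$, whose units are the filters in $\fC$. Closed invariant subspaces of $\Omega$ give rise to ideals, so one would like to list them in terms of $\fC$. For higher rank graphs, lists of the gauge-invariant ideals can be found in \cite{Sim,Bil,DK}.

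Li \cite{Li} solved the problem for categories with a Garside family $\fS$. In his setting, every filter $\chi$ has a greatest element $H(\chi)$ in $\fS \cup \fC^0$, which we call its head. The purpose of this paper is to give a direct proof of his classification theorem, in the following form.

\begin{introtheorem}\label{thm:A}
Suppose that $\fC$ is a finitely aligned, left cancellative small category, with a $=^*$-transverse, locally bounded Garside family $\fS$ disjoint from $\fC^*$. Then
$$X \mapsto \big(H(X) \cap \fS,\ H(X) \cap \fC^0\big)$$
is an order isomorphism from the closed invariant subspaces of $\Omega$ onto the admissible, $H$-invariant, $\max_{\preceq}^{\infty}$-closed pairs $(\fT,\fD)$, where $\fT \subseteq \fS$ and $\fD \subseteq \fC^0$.
\end{introtheorem}

This is the correspondence of \cite[\S~6.2]{Li}, where $\fC$ is also assumed countable. The three conditions are given in Definition~\ref{def:pairs}. Two of them need a small adjustment to the wording in \cite{Li}, without which the statement has counterexamples (see Remarks~\ref{rem:units} and \ref{rem:limits}).

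The only earlier proof we know is Li's. It represents filters by infinite paths, brings these paths into normal form, characterizes convergence of normal words, and then computes orbit closures. We replace these steps by two short lemmas. The first is the identity $H(a.\chi) = H(aH(\chi))$. For elements of $\fC$ this is the well-known $H$-law of Garside theory \cite{DDM,Deh15}, and we prove it from the axioms. The second says that $\chi$ changes very little if we cut it at a large element and replace the tail by any filter with the same head. Approximating by changes of tail is an idea from \cite{Li}. Our point is that it needs no normal form: to keep an element $y$ out of a filter, it is enough to control one letter of $y$, the one at which $y$ leaves the filter. The whole proof is contained in \S~\ref{ss:proof}, and normal forms for filters come out as a by-product.

In \S~\ref{s:AT} we also reprove the principal application in \cite{Li}. For an Artin-Tits monoid $P$, let $\kerbd$ denote the kernel of the map from $C^*_\lambda(P)$ to its boundary quotient.

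\begin{introtheorem}\label{thm:B}
Let $A$ be the set of atoms of an irreducible Artin-Tits monoid $P$. Put $I := \kerbd$ if $P$ is left reversible, and $I := C^*_\lambda(P)$ otherwise.
\begin{enumerate}
\item[(i)] If $\#A = 1$, then $I = \cK(\ell^2P)$.
\item[(ii)] If $2 \leq \#A < \infty$, then $I$ has exactly one non-trivial ideal, namely $\cK(\ell^2P)$, and the quotient is purely infinite simple.
\item[(iii)] If $A$ is infinite, then $I$ is purely infinite simple.
\end{enumerate}
\end{introtheorem}

For finite $A$, left reversible means spherical. The right-angled case is due to Crisp and Laca \cite{CL07}, the finitely generated spherical case to Li, Omland and Spielberg \cite{LOS}, and the remaining cases to Li, who builds on \cite{LOS}. Our argument uses none of these results and treats spherical and non-spherical monoids together. Its combinatorial step, Lemma~\ref{lem:move}, moves atoms along the Coxeter graph. Moves of this kind appear in \cite[\S~7.2]{Li} and, earlier, in the proof by Abbes, Gou\"ezel, Jug\'e and Mairesse that the Charney graph is strongly connected \cite[\S~2.2.7]{AGJM}.

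\section{Preliminaries}

\subsection{Filters}

We follow the notation of \cite{Li}. Thus $\fC$ is a left cancellative small category with objects $\fC^0 \subseteq \fC$ and invertible elements $\fC^*$, and $ab$ is defined when the domain $\mfd(a)$ equals the target $\mft(b)$. We write $a \preceq b$ for $b \in a\fC$ and $a =^* b$ for $a \in b\fC^*$. Throughout, $\fC$ is \emph{finitely aligned}: each $a\fC \cap b\fC$ is a finite, possibly empty, union of sets $c\fC$.

A \emph{filter} is a non-empty subset $\chi \subseteq \fC$ which is directed for $\preceq$ and contains all left divisors of its elements. Its elements have a common target $\mft(\chi)$. An example is $\chi_x := \{y : y \preceq x\}$. We use the standard description of the unit space $\Omega$ as the set of all filters \cite[Theorem~6.8]{Sp20}, in which a character corresponds to the set of those $x$ for which it takes the value $1$ on $x\fC$. The topology is the one inherited from $\{0,1\}^{\fC}$, and the sets $\Omega(c) := \{\chi : c \in \chi\}$ are compact and open.

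The action of the left inverse hull $I_l$ is generated by the homeomorphisms $c \colon \Omega(\mfd(c)) \to \Omega(c)$ and their inverses,
$$c.\chi = \{x : x \preceq cy \text{ for some } y \in \chi\}, \qquad c^{-1}.\chi = \{y : cy \in \chi\}.$$
A subspace is \emph{invariant} if it is stable under these maps. The orbit of $\chi$ is
\begin{equation}\label{e:orbit}
\{\, b.(c^{-1}.\chi) : c \in \chi,\ \mfd(b) = \mfd(c) \,\},
\end{equation}
and here $c$ may be restricted to any cofinal subset of $\chi$. Indeed, $b.(c^{-1}.\chi) = (bx).((cx)^{-1}.\chi)$ whenever $cx \in \chi$. If $a$ lies in this filter, we can choose $x$ with $a \preceq bx$, so the set \eqref{e:orbit} is stable under $a^{-1}$.

\subsection{Garside families and heads}

The following properties are part of the definition of a Garside family $\fS$ in \cite[\S~6.1]{Li}, and they are the only parts we use.
\begin{enumerate}
\item[(G1)] $\fS \cup \fC^*$ generates $\fC$.
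\item[(G2)] If $r,s \in \fS$ and $r,s \preceq a$, then $r,s \preceq m \preceq a$ for some $m \in \fS$.
\item[(G3)] Right divisors of elements of $\fS^\sharp := \fS\fC^* \cup \fC^*$ lie in $\fS^\sharp$.
\end{enumerate}
As in Theorem~\ref{thm:A}, we assume that $\fS \cap \fC^* = \emptyset$, that $s =^* s'$ implies $s = s'$ for $s,s' \in \fS$ (\emph{$=^*$-transverse}), and that $\fS$ has no infinite strictly increasing sequence (\emph{locally bounded}).

Put $\fE := \fS \cup \fC^0$. Then $\preceq$ is a partial order on $\fE$, (G2) holds for $\fE$, and every element of $\fS^\sharp$ is $=^*$-equivalent to an element of $\fE$. For a filter $\chi$, the set $\chi \cap \fE$ is non-empty, directed by (G2), and has no infinite strictly increasing sequence. So it has a greatest element $H(\chi)$, the \emph{head} of $\chi$. It is characterized by
\begin{equation}\label{e:head}
r \in \chi \iff r \preceq H(\chi) \qquad (r \in \fE).
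\end{equation}
For $x \in \fC$ we put $H(x) := H(\chi_x)$.

We give $\fE$ the Hausdorff topology inherited from $\{0,1\}^{\fE}$ via $s \mapsto \{r \in \fE : r \preceq s\}$. By \eqref{e:head}, the map $H \colon \Omega \to \fE$ is continuous.

\begin{definition}\label{def:pairs}
A pair $(\fT,\fD)$ with $\fT \subseteq \fS$ and $\fD \subseteq \fC^0$ is the same thing as a subset $\fK = \fT \cup \fD$ of $\fE$. We call it
\begin{enumerate}
\item[(i)] \emph{admissible} if for each $t \in \fK$ there is $t' \in \fK$ with $H(tt') = t$;
\item[(ii)] \emph{$H$-invariant} if $H(at) \in \fK$ for all $t \in \fK$ and $a \in \fC$ with $\mfd(a) = \mft(t)$;
\item[(iii)] \emph{$\max_{\preceq}^{\infty}$-closed} if $\fK$ is closed in $\fE$.
\end{enumerate}
\end{definition}

\section{Classification of closed invariant subspaces}

\subsection{Proof of the classification}\label{ss:proof}

\begin{lemma}\label{lem:H}
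If $\mfd(a) = \mft(\chi)$, then $H(a.\chi) = H(aH(\chi))$. In particular, $H(ab) = H(aH(b))$.
\end{lemma}

\begin{proof}
We claim that whenever $r \in \fE$ and $r \preceq ab$, there is $t \in \fE$ with $t \preceq b$ and $r \preceq at$. The elements $a$ for which this holds, for all $r$ and $b$, are closed under products. So by (G1) we may assume $a \in \fS \cup \fC^*$. Choose $m \in \fE$ with $r,a \preceq m \preceq ab$, using (G2) if $a \in \fS$ and taking $m = r$ if $a \in \fC^*$. Write $m = at$. Then $t \preceq b$ by left cancellation, and $t \in \fS^\sharp$ by (G3). Replacing $t$ by its representative in $\fE$ proves the claim.

Now $r := H(a.\chi)$ divides $ab$ for some $b \in \chi$, so the claim gives $r \preceq at \preceq aH(\chi)$. Since $aH(\chi)$ lies in $a.\chi$, its head is $r$.
\end{proof}

\begin{lemma}\label{lem:approx}
Let $\chi$ be a filter. For each $c \in \chi$, let $\eta_c$ be a filter with $H(\eta_c) = H(c^{-1}.\chi)$. Then the net $(c.\eta_c)$, indexed by the directed set $\chi$, converges to $\chi$.
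\end{lemma}

\begin{proof}
Fix $y \in \fC$ with $\mft(y) = \mft(\chi)$. If $y \in \chi$, then $y \in c.\eta_c$ as soon as $y \preceq c$.

Suppose that $y \notin \chi$. Write $y$ as a product of elements of $\fS \cup \fC^*$, and let $p$ be the longest initial product which lies in $\chi$ (possibly $p = \mft(y)$). The next factor $r$ satisfies $pr \notin \chi$, so it is not invertible and lies in $\fS$. For every $c = pb \in \chi$, Lemma~\ref{lem:H} gives
$$H\big(p^{-1}.(c.\eta_c)\big) = H(b.\eta_c) = H\big(b.(c^{-1}.\chi)\big) = H(p^{-1}.\chi).$$
As $r \notin p^{-1}.\chi$, it follows from \eqref{e:head} that $pr \notin c.\eta_c$. Hence $y \notin c.\eta_c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For a closed subset $\fK \subseteq \fE$, let $X(\fK)$ be the set of filters whose entire orbit lies in $H^{-1}(\fK)$. It is invariant. It is also closed, its complement being the union of the translates of an open set. The maps $X \mapsto H(X)$ and $\fK \mapsto X(\fK)$ preserve inclusions, and we show that they are mutually inverse.

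Let $X$ be closed and invariant. The set $H(X)$ is closed, because $\fE$ is covered by the open sets $\{s : \mft(s) = \mfv\}$, $\mfv \in \fC^0$, and $H(X)$ meets each of them in the compact set $H(X \cap \Omega(\mfv))$. By Lemma~\ref{lem:H}, it is $H$-invariant. It is admissible by the same lemma:
\begin{equation}\label{e:adm}
t = H(\chi),\quad t' = H(t^{-1}.\chi) \quad \Longrightarrow \quad H(tt') = t.
\end{equation}
Clearly $X \subseteq X(H(X))$. Conversely, if $\chi \in X(H(X))$, then the filters $\eta_c$ in Lemma~\ref{lem:approx} can be chosen in $X$. Thus $\chi = \lim_c c.\eta_c \in X$.

Now let $\fK$ satisfy the three conditions. Clearly $H(X(\fK)) \subseteq \fK$. Given $t_1 \in \fK$, choose $t_2, t_3, \dotsc \in \fK$ with $H(t_nt_{n+1}) = t_n$. Let $\xi_n$ be the filter of all left divisors of the products $t_n \dotsm t_m$, $m \geq n$. Applying Lemma~\ref{lem:H} from right to left gives $H(t_n \dotsm t_m) = t_n$, so $H(\xi_n) = t_n$. The elements $c = t_1 \dotsm t_{n-1}$ are cofinal in $\xi_1$, and $c^{-1}.\xi_1 = \xi_n$. By \eqref{e:orbit}, each point in the orbit of $\xi_1$ is therefore of the form $b.\xi_n$, and its head $H(bt_n)$ lies in $\fK$. Hence $\xi_1 \in X(\fK)$, and $t_1 \in H(X(\fK))$.
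\end{proof}

\subsection{Normal forms and comparison with the original statement}

Attach to a filter $\chi$ the sequence $s_1 := H(\chi)$, $s_{n+1} := H((s_1 \dotsm s_n)^{-1}.\chi)$. By \eqref{e:adm}, it satisfies $H(s_ns_{n+1}) = s_n$.

\begin{corollary}\label{cor:normal}
If $y \in \chi$ is a product of $k$ elements of $\fS \cup \fC^*$, then $y \preceq s_1 \dotsm s_k$.
\end{corollary}

\begin{proof}
Write $y = pr$, where $r$ is the last factor. By induction, $pb = s_1 \dotsm s_{k-1}$ for some $b$. If $r$ is invertible, we are done. Otherwise $r \preceq H(p^{-1}.\chi) = H(bs_k) \preceq bs_k$.
\end{proof}

So $\chi$ is generated by the products $s_1 \dotsm s_k$. For $s,t \in \fS$, the equation $H(st) = s$ says that the path $st$ is normal. If some $s_n$ is an object, the sequence is constant from then on. Thus $(s_n)$ is the normal word of $\chi$ from \cite{Li}, padded by its domain if it is finite. In particular, $H(\chi)$ is an object $\mfv$ only for $\chi = \chi_{\mfv}$.

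It follows that for invariant $X$, the set $H(X) \cap \fS$ consists of the letters in normal words of points of $X$, and $H(X) \cap \fC^0 = \{\mfv : \chi_{\mfv} \in X\}$. These are Li's $\fT(X)$ and $\fD(X)$. By the last paragraph of the proof of Theorem~\ref{thm:A}, $X(\fT \cup \fD)$ consists of the $\chi_\mfv$ with $\mfv \in \fD$ and of the normal words in $\fT$ which are infinite or have domain in $\fD$.

Condition (i) of Definition~\ref{def:pairs} is automatic for $t \in \fD$. For $t \in \fT$ it asks that $tt'$ be normal for some $t' \in \fT$, or that $\mfd(t) \in \fD$. This is Li's admissibility. The other two conditions compare as follows.

\begin{remark}\label{rem:units}
In \cite{Li}, condition (ii) is imposed only for non-invertible $a$. For an admissible pair, this implies (ii) for invertible $a$ and $t \in \fT$, since $H(at) = H((at)t')$ with $t'$ as in (i). So our only addition is that $\fD$ be closed under isomorphism of objects. This is vacuous for monoids and higher rank graphs, but necessary in general. A connected groupoid with two objects, with $\fS = \emptyset$, has two closed invariant subspaces and four subsets $\fD$.
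\end{remark}

\begin{remark}\label{rem:limits}
If $\fC$ is countable, then $\fE$ is metrizable, and (iii) says that limits in $\fE$ of sequences in $\fT$ lie in $\fT \cup \fD$. In \cite{Li}, $\lim_i t_i = s$ is defined to mean that $s$ is the greatest $r \in \fE$ with $r \preceq t_i$ for almost all $i$. Convergence in $\fE$ means exactly that this holds for every subsequence. This reading is needed for the statement in \cite{Li} that (iii) is automatic for locally finite $\fS$, and for the theorem itself. To see this, let $\fC = \mathbb Z_{\geq 0}^3$ and $\fS = \{0,1\}^3 \setminus \{0\}$. The points of $\Omega = \{0,1,\dotsc,\infty\}^3$ with at least two infinite coordinates form a closed invariant subspace. Its heads include $(1,1,0)$ and $(1,0,1)$ but not $(1,0,0)$, which the literal definition would make the limit of the sequence alternating between them.
\end{remark}

\section{Examples: Artin-Tits monoids}\label{s:AT}

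Let $P$ be generated by $A$ subject to the relations $aba\dotsm = bab\dotsm$, with $m_{a,b}$ letters on each side, for all $a \neq b$ with $m_{a,b} < \infty$. Call $a$ and $b$ \emph{adjacent} if $m_{a,b} \geq 3$. We assume that $P$ is irreducible, i.e., that this graph on $A$ is connected. For $\#A = 1$, Theorem~\ref{thm:B} is the Toeplitz extension \cite{Co}, so let $\#A \geq 2$. We use the following standard facts.
\begin{itemize}
\item Two elements with a common right multiple have a least one. For atoms $a \neq b$, it exists if and only if $m_{a,b} < \infty$, and is then the word $aba\dotsm$ above \cite{BS}.
\item $P$ embeds into the group $G$ with the same presentation \cite{Par}. The groupoid is that of the partial action in which $cd^{-1} \in G$ acts by $\chi \mapsto c.(d^{-1}.\chi)$, and $C^*_\lambda(P) = C^*_r(G \ltimes \Omega)$ is the closed linear span of the operators $\lambda_c\lambda_d^*$ \cite[Theorem~5.6.41]{CELY}.
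\item If $A$ is finite, $P$ has a finite Garside family $\fS \not\ni 1$ whose elements are reduced words of the Coxeter group \cite{DDH}. In particular, no element of $\fS$ has the form $pa^2q$ with $a \in A$.
\end{itemize}
The set $P$ is itself a filter exactly when $P$ is left reversible. We then denote this fixed point by $\infty$, and the boundary quotient is $C^*_r(G \ltimes \{\infty\}) = C^*_r(G)$ \cite[\S~5.7]{CELY}. Otherwise $\{\infty\}$ is to be read as the empty set.

\subsection{Dynamics}

Put $L(\chi) := \chi \cap A$. For atoms $a \neq b$, the formula for their least common multiple gives
\begin{equation}\label{e:atoms}
b \in a.\chi \quad \Longrightarrow \quad b \in \chi, \text{ and } ba \in \chi \text{ if $a$ and $b$ are adjacent}.
\end{equation}
In particular, $L(a.\chi) \subseteq L(\chi) \cup \{a\}$.

\begin{lemma}\label{lem:move}
Let $F \subseteq A$ be finite and connected, and let $\chi$ be a filter with $F \not\subseteq \chi$. For each $a_0 \in F$ there is $p \in P$ with $(p.\chi) \cap F \subseteq \{a_0\}$.
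\end{lemma}

\begin{proof}
Let $\eta$ be a filter, and let $a \in A \setminus L(\eta)$ be adjacent to $b,b' \in L(\eta)$, where $b = b'$ is allowed. The least common multiple $\Delta$ of $b$ and $b'$ is a word in $b,b'$. We claim that
$$L((a\Delta).\eta) \subseteq (L(\eta) \cup \{a\}) \setminus \{b,b'\}.$$
By \eqref{e:atoms} and symmetry, we only have to exclude $b$. If $b \in (a\Delta).\eta$, then $ba \in \Delta.\eta$, so $a \in L((b^{-1}\Delta).\eta) \subseteq L(\eta)$, a contradiction.

Consider those sets $M = (p.\chi) \cap F$, $p \in P$, whose cardinality is least. They are proper subsets of $F$. By the claim, no vertex of $F \setminus M$ has two neighbours in $M$, and moving an element of $M$ to an adjacent vertex of $F \setminus M$ gives another such set.

Suppose that $\#M \geq 2$. As $F$ is connected, some $b \in M$ has a neighbour $a \in F \setminus M$, and $a$ has distance at least two from $M \setminus \{b\}$. Move $b$ to $a$, and then along a shortest path in $F$ towards $M \setminus \{b\}$ until the distance is exactly two. The next vertex on the path now has two neighbours in our set, which is impossible. So $M$ has at most one element, and this can be moved to $a_0$.
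\end{proof}

If $A$ is finite, then $\{\chi_1\} = \{\eta : L(\eta) = \emptyset\}$ is open. So the set $\Omega_\infty$ of infinite filters, which is the complement of the orbit of $\chi_1$, is closed. It contains $\xi_a := \{a^n : n \geq 0\}$ for each $a \in A$. Moreover,
\begin{equation}\label{e:square}
H(s.\eta) = s \qquad \text{if } s \in \fS \cap Pa \text{ and } L(\eta) \subseteq \{a\},
\end{equation}
since a larger head would be divisible by $sa$ and so contain $a^2$.

Put $Y := \Omega_\infty \setminus \{\infty\}$ if $A$ is finite, and $Y := \Omega \setminus \{\infty\}$ if $A$ is infinite.

\begin{proposition}\label{prop:pis}
$C^*_r(G \ltimes Y)$ is purely infinite simple.
\end{proposition}

\begin{proof}
A minimal, topologically free partial action has a simple reduced crossed product \cite[Corollary~2.9]{ELQ}. This is purely infinite if, in addition, every non-empty open set contains a compact open set which some group element maps properly into itself \cite[Proposition~2.4]{Ana}. (The argument uses density of the points with trivial stabilizer, not second countability.) So it suffices to show that $Y$ is minimal, that some point has trivial stabilizer, and that some point has a neighbourhood basis of such compact open sets.

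Let $X$ be the orbit closure in $\Omega$ of a point $\chi \in Y$. Since $\chi \neq P$, there are $p \in \chi$ and $a \in A$ with $pa \notin \chi$. Replacing $\chi$ by $p^{-1}.\chi$, we may assume $A \not\subseteq \chi$.

Suppose that $A$ is infinite. The compact open sets $U_F := \{\eta : \eta \cap F = \emptyset\}$, for finite non-empty $F \subseteq A$, form a neighbourhood basis at $\chi_1$. Lemma~\ref{lem:move}, applied to a large connected superset of $F$ and some $a_0 \notin F$, shows that $X$ meets $U_F$. So $X$ contains $\chi_1$, whose orbit is dense in $\Omega$. Hence $Y$ is minimal. The stabilizer of $\chi_1$ is trivial, and $a.U_F \subseteq U_F \setminus \{\chi_1\}$ for $a \in A \setminus F$.

Suppose that $A$ is finite. Lemma~\ref{lem:move} with $F = A$ and \eqref{e:square} give $H(X) \supseteq \fS \supseteq H(\Omega_\infty)$. So $X \supseteq \Omega_\infty$ by Theorem~\ref{thm:A}, and $Y$ is minimal.

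Next, choose adjacent atoms $a,b$ and an infinite word $w = a^2b^2\dotsm$ in $a^2$ and $b^2$ which is not eventually periodic (compare \cite[\S~3]{LOS}). No relation applies to $w$, so its prefixes form a filter $\chi_w \in Y$. If $cd^{-1}$ fixes $\chi_w$, with $d \in \chi_w$, then $c$ and $d$ are prefixes of $w$ followed by the same tail. Thus $c = d$, and the stabilizer of $\chi_w$ is trivial.

Finally, $V := \{\eta \in Y : L(\eta) = \{a\}\}$ is compact and open in $Y$, and $a.V \subseteq V$ by \eqref{e:atoms}. The inclusion is proper because $\chi_w \in V \setminus a^2.V$. A filter in $\bigcap_n a^n.V$ contains every $a^n$ and no $a^nb'$ with $b' \in A \setminus \{a\}$, so it equals $\xi_a$. By compactness, the sets $a^n.V$ form the required neighbourhood basis at $\xi_a$.
\end{proof}

\subsection{Ideals}

It remains to identify two kernels. We do this directly, since we do not assume that $G$ is exact.

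\begin{lemma}\label{lem:kernels}
\begin{enumerate}
\item[(i)] If $P$ is left reversible, then $\kerbd = C^*_r(G \ltimes (\Omega \setminus \{\infty\}))$.
\item[(ii)] If $A$ is finite, the kernel of $\rho \colon C^*_\lambda(P) \to C^*_r(G \ltimes \Omega_\infty)$ is $\cK(\ell^2P)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The ideal $J$ on the right is killed by the quotient map $\pi \colon C^*_\lambda(P) \to C^*_r(G)$. Reversing words shows that $P$ is also right reversible, so $G = P^{-1}P$. Compression from $\ell^2G$ to $\ell^2P$ sends the translation by $p^{-1}q$ to $\lambda_p^*\lambda_q$, and thus defines a contraction $\varphi \colon C^*_r(G) \to C^*_\lambda(P)$. For $T = \lambda_c\lambda_d^*$, choose $p,q \in P$ with $pc = qd$. Then
$$\varphi(\pi(T)) - T = \lambda_p^*\lambda_q(1 - \lambda_d\lambda_d^*) \in J.$$
By linearity and continuity, $\varphi(\pi(T)) - T \in J$ for every $T \in C^*_\lambda(P)$. Hence $\ker \pi \subseteq J$.

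(ii) The ideal belonging to the open orbit of $\chi_1$ is $\cK(\ell^2P)$, and $\rho$ kills it. For the converse, split $P \setminus \{1\}$ into sets $P_a$, $a \in A$, such that the normal form $s_1 \dotsm s_l$ of each $x \in P_a$ has $s_l \in Pa$. By \eqref{e:square} and Lemma~\ref{lem:H}, the normal word of $x.\xi_a$ then also begins with $s_1, \dotsc, s_l$. Fix $d \in P$. By Corollary~\ref{cor:normal}, the conditions $d \in x.\xi_a$ and $d \preceq x$ are equivalent once $l$ is at least the length of $d$. As $\fS$ is finite, this covers all but finitely many $x \in P_a$.

The regular representation $\pi_a$ at $\xi_a$ factors through $\rho$. It acts on a subspace of $\ell^2G$ containing $\ell^2P$. For $x \in P$, the operator $\pi_a(\lambda_c\lambda_d^*)$ sends $\delta_x$ to $\delta_{cd^{-1}x}$ if $d \in x.\xi_a$, and to $0$ otherwise. So the restriction of $T - \pi_a(T)$ to $\ell^2P_a$ has finite rank for $T = \lambda_c\lambda_d^*$, and is therefore compact for every $T \in C^*_\lambda(P)$. If $\rho(T) = 0$, then $T$ is compact on each of the finitely many subspaces $\ell^2P_a$, and hence compact.
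\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Lemma~\ref{lem:kernels}~(i), $I = C^*_r(G \ltimes (\Omega \setminus \{\infty\}))$ in all cases. If $A$ is infinite, this is $C^*_r(G \ltimes Y)$. If $A$ is finite, Lemma~\ref{lem:kernels}~(ii) gives $I/\cK(\ell^2P) \cong \rho(I) = C^*_r(G \ltimes Y)$, and every non-zero ideal of $I$ contains the simple essential ideal $\cK(\ell^2P)$. Now apply Proposition~\ref{prop:pis}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGJM} S. Abbes, S. Gou\"ezel, V. Jug\'e and J. Mairesse, \emph{Asymptotic combinatorics of Artin-Tits monoids and of some other monoids}, J. Algebra 525 (2019), 497--561.

\bibitem{Ana} C. Anantharaman-Delaroche, \emph{Purely infinite C*-algebras arising from dynamical systems}, Bull. Soc. Math. France 125 (1997), 199--225.

\bibitem{Bil} B. Bilich, \emph{Ideal structure of Nica-Toeplitz algebras}, arXiv:2310.03387.

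\bibitem{BS} E. Brieskorn and K. Saito, \emph{Artin-Gruppen und Coxeter-Gruppen}, Invent. Math. 17 (1972), 245--271.

\bibitem{Co} L. A. Coburn, \emph{The C*-algebra generated by an isometry}, Bull. Amer. Math. Soc. 73 (1967), 722--726.

\bibitem{CL07} J. Crisp and M. Laca, \emph{Boundary quotients and ideals of Toeplitz C*-algebras of Artin groups}, J. Funct. Anal. 242 (2007), 127--156.

\bibitem{CELY} J. Cuntz, S. Echterhoff, X. Li and G. Yu, \emph{K-theory for group C*-algebras and semigroup C*-algebras}, Oberwolfach Seminars 47, Birkh\"auser, 2017.

\bibitem{Deh15} P. Dehornoy, with F. Digne, E. Godelle, D. Krammer and J. Michel, \emph{Foundations of Garside theory}, EMS Tracts in Mathematics 22, 2015.

\bibitem{DDM} P. Dehornoy, F. Digne and J. Michel, \emph{Garside families and Garside germs}, J. Algebra 380 (2013), 109--145.

\bibitem{DDH} P. Dehornoy, M. Dyer and C. Hohlweg, \emph{Garside families in Artin-Tits monoids and low elements in Coxeter groups}, C. R. Math. Acad. Sci. Paris 353 (2015), 403--408.

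\bibitem{DK} J. A. Dessi and E. T. A. Kakariadis, \emph{Equivariant Nica-Pimsner quotients associated with strong compactly aligned product systems}, arXiv:2310.04175.

\bibitem{ELQ} R. Exel, M. Laca and J. Quigg, \emph{Partial dynamical systems and C*-algebras generated by partial isometries}, J. Operator Theory 47 (2002), 169--186.

\bibitem{Li} X. Li, \emph{Left regular representations of Garside categories I. C*-algebras and groupoids}, arXiv:2110.04501.

\bibitem{LOS} X. Li, T. Omland and J. Spielberg, \emph{C*-algebras of right LCM one-relator monoids and Artin-Tits monoids of finite type}, Comm. Math. Phys. 381 (2021), 1263--1308.

\bibitem{Par} L. Paris, \emph{Artin monoids inject in their groups}, Comment. Math. Helv. 77 (2002), 609--637.

\bibitem{Sim} A. Sims, \emph{Gauge-invariant ideals in the C*-algebras of finitely aligned higher-rank graphs}, Canad. J. Math. 58 (2006), 1268--1290.

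\bibitem{Sp20} J. Spielberg, \emph{Groupoids and C*-algebras for left cancellative small categories}, Indiana Univ. Math. J. 69 (2020), 1579--1626.

\end{thebibliography}

\end{document}
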